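\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\mathfrak b}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\title{Inertia indices, persistent nullity and multiple roots\\ of the secular equations of Lagrange and Laplace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The slow precession of the nodes and of the perihelia of $n$ planets is governed by two linear systems, whose characteristic equations are called the secular equations. Lagrange and Laplace solved these systems assuming that the roots are distinct. Weierstrass showed that stability does not depend on this assumption, but his theorem does not say whether a planetary system can violate it. Seeliger excluded equal roots for three planets, and the modern non-resonance theorems exclude them for generic semi-major axes.

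In this paper we decide the question for every $n$ and every choice of the masses. For $n\le4$ both equations have only simple roots. For $n\ge5$ and arbitrary masses, each equation has a double root for suitable semi-major axes, and it has a root of multiplicity $d$ for suitable axes as soon as $n\ge d(d+1)$. Double roots also occur in arbitrarily widely spaced systems.

The first statement is proved by a sign analysis governed by the parity of the Morse index of a symmetric matrix. The others rest on a mod $2$ degree argument, which shows that certain degeneracies of limiting problems survive perturbation.
\end{abstract}

\tableofcontents

\section{Introduction and description of the problem}

Consider $n\ge2$ planets revolving in the same sense around a star, with small masses proportional to $m_1,\dots,m_n>0$ and with semi-major axes $0<a_1<\dots<a_n$. Average the equations of motion over the mean longitudes, keep the first order in the masses, and linearize at the circular coplanar orbits. After a rescaling of time, the complex inclinations $\zeta\in\mathbb C^n$ and the complex eccentricities $z\in\mathbb C^n$ satisfy
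\[
\dot\zeta=-\sqrt{-1}\,S_1\zeta,\qquad \dot z=\sqrt{-1}\,S_2z,
\]
see \cite[Chapter 7]{MD99}. To write down the real matrices $S_1$ and $S_2$, we introduce the {\sc Laplace coefficients}
\[
\Lap_s^{(j)}(\varrho):=\frac1\pi\int_0^{2\pi}\frac{\cos j\theta\,d\theta}{(1-2\varrho\cos\theta+\varrho^2)^s},\qquad 0<\varrho<1,
\]
and we set, for $p=1,2$,
\[
\Lambda_i:=m_i\sqrt{a_i},\qquad c_p(a,b)=c_p(b,a):=\tfrac14\,a^{1/2}b^{-5/2}\,\Lap^{(p)}_{3/2}(a/b)\quad\text{for }0<a<b.
\]
The {\sc secular matrices} are then given by
\begin{equation}\label{eq:S}
(S_pz)_i=\sum_{j\ne i}\Lambda_j\big[c_1(a_i,a_j)\,z_i-c_p(a_i,a_j)\,z_j\big],
\end{equation}
and the {\sc secular equations} are $\det(\lambda I-S_p)=0$, $p=1,2$.

These systems were introduced by Lagrange and Laplace in 1774--75, see \cite{Las12}. Their method of solution required the roots to be distinct, and equal roots were long believed to produce terms growing with time. Weierstrass \cite{Wei58} showed that no such terms arise for systems of this kind; the history is told in \cite{Bre07}. This settled the issue of stability, but not the original hypothesis.

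\medskip
\noindent{\bf Problem.} {\em Can a secular equation have a multiple root, for positive masses and distinct semi-major axes?}
\medskip

The answer is clearly negative for two planets, and Seeliger \cite{See78} showed that it is negative for three.\footnote{This attribution is made from memory, as the original memoir could not be consulted. Nothing below depends on it, since the case $n=3$ is included in our proof.} The roots came back to the fore with Arnold's theorem on planetary motions \cite{Arn63}, whose proofs require non-resonance conditions on them. Herman and F\'ejoz \cite{Fej04} showed that only two linear relations hold identically among the roots: one root of $S_1$ vanishes, and $S_1$ and $S_2$ have the same trace (see also \cite{AA01,CP11}). In particular, the roots of each equation are simple for an open and dense set of axes. The argument uses widely spaced planets and analytic continuation, so it does not tell whether any exceptional axes exist. To our knowledge, the problem has not been decided for any $n\ge4$.

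Counting parameters does not decide it either. Double eigenvalues have codimension two among real symmetric matrices \cite{vNW29}, and already for four planets there are six essential parameters. Nevertheless, our first result shows that they are avoided.

\begin{thm}\label{thm:simple}
If $n\le4$, then all eigenvalues of $S_1$ and all eigenvalues of $S_2$ are simple, for all masses and all semi-major axes.
\end{thm}

From five planets on the opposite happens, whatever the masses are.

\begin{thm}\label{thm:multiple}
Let $p\in\{1,2\}$ and let $m_1,\dots,m_n>0$ be arbitrary.
\begin{enumerate}
\item If $n\ge5$, there are axes $a_1<\dots<a_n$ for which $S_p$ has an eigenvalue of multiplicity two.
\item If $d\ge2$ and $n\ge d(d+1)$, there are axes $a_1<\dots<a_n$ for which $S_p$ has an eigenvalue of multiplicity exactly $d$.
\end{enumerate}
\end{thm}

Thus the hypothesis of Lagrange and Laplace holds for all semi-major axes if and only if there are at most four planets. The orbits constructed in Theorem~\ref{thm:multiple} are tightly packed. Since multiplicities are unchanged when all masses are multiplied by a common factor, the masses can still be taken as small as the averaging requires. Moreover, tight packing is unnecessary if one is allowed to choose the mass ratios.

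\begin{thm}\label{thm:wide}
Let $p\in\{1,2\}$, $n\ge5$ and $C>1$. There are masses and axes, with $a_{i+1}>Ca_i$ for every $i$, for which $S_p$ has an eigenvalue of multiplicity two.
\end{thm}

Together with an elementary upper bound, these results give the following estimate.

\begin{cor}\label{cor:bounds}
Let $M_p(n)$ be the largest multiplicity of an eigenvalue of $S_p$ among all systems of $n$ planets. Then $M_p(n)=1$ for $n\le4$, and
\[
\max\{2,\lfloor\sqrt n\rfloor-1\}\le M_p(n)\le\lceil n/2\rceil\qquad\text{for }n\ge5.
\]
\end{cor}

We do not determine $M_p(n)$ exactly. However, the order $\sqrt n$ is optimal among degeneracies which survive perturbation, see Remark~\ref{rem:optimal}. The idea of producing multiple eigenvalues by perturbing a stably degenerate limit problem is due to Arnold \cite{Arn72} and Colin de Verdi\`ere \cite{CdV88}, and Definition~\ref{def:pers} below is a version of their transversality hypothesis. The main work here is to find such limits inside the family \eqref{eq:S}, where no entry can be prescribed freely and every pair of planets interacts.

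The paper is organized as follows. Section~\ref{sec:matrices} lists the properties of the kernels $c_p$ and reduces the problem to computing the nullity of a symmetric matrix. Section~\ref{sec:pers} introduces persistent nullity and constructs a model family in which it is arbitrarily large. Theorem~\ref{thm:simple} is proved in Section~\ref{sec:simple}, and Theorems~\ref{thm:multiple} and~\ref{thm:wide} in Section~\ref{sec:multiple}. The appendix contains the computations with Laplace coefficients.

\section{The secular matrices}\label{sec:matrices}

From now on we fix $p\in\{1,2\}$ and write
\[
S:=S_p,\qquad k:=c_1,\qquad l:=c_p,\qquad k_{ij}:=k(a_i,a_j),\qquad l_{ij}:=l(a_i,a_j).
\]
We denote by $\Sym(r)$ the space of real symmetric $r\times r$ matrices. For $H\in\Sym(r)$, the {\sc nullity} $n^0(H)$ and the {\sc Morse index} $n^-(H)$ are the numbers of zero and of negative eigenvalues.

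\subsection{Properties of the kernels}

The next lemma is proved in Appendix~\ref{app}. Since $k=l$ for $p=1$, what it says about $l$ applies to $k$ as well.

\begin{lem}\label{lem:kernel}
The kernel $l$ is positive, smooth off the diagonal and homogeneous of degree $-2$. For $0<a<b<c$ the following hold.
\begin{enumerate}
\item[(i)] $\partial_al(a,b)>0>\partial_bl(a,b)$, and $(k-l)(a,b)$ is non-decreasing in $a$.
\item[(ii)] $(a/b)\,k(a,b)\le l(a,b)\le k(a,b)$.
\item[(iii)] $l(a,b)\,l(b,c)>l(a,c)\max\{k(a,b),k(b,c)\}$.
\item[(iv)] If $0<x_1<\dots<x_h<y_1<\dots<y_h$, then $(-1)^{h(h-1)/2}\det\big(l(x_i,y_j)\big)>0$.
\item[(v)] $(b-a)^2\,l(a,b)\to1/(2\pi)$ as $a,b\to1$. Moreover, with $\kappa:=p+5/2$,
\[
l(a,b)=\sum_{r\ge0}\beta_r\,a^{\kappa-2+2r}\,b^{-\kappa-2r},\qquad\text{where all }\beta_r>0.
\]
\end{enumerate}
\end{lem}

\subsection{Reduction to symmetric matrices}

Set $\Lambda:=\diag(\Lambda_1,\dots,\Lambda_n)$. The matrix $\widehat S:=\Lambda^{1/2}S\Lambda^{-1/2}$ is symmetric, so $S$ is diagonalizable with real eigenvalues. For $\lambda\in\R$, the matrix $N=N(\lambda):=(\lambda I-S)\Lambda^{-1}$ is symmetric as well, with entries
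\begin{equation}\label{eq:N}
N_{ij}=l_{ij}\quad(i\ne j),\qquad N_{ii}=\nu_i:=\frac1{\Lambda_i}\Big(\lambda-\sum_{j\ne i}k_{ij}\Lambda_j\Big).
\end{equation}
The multiplicity of $\lambda$ as a root of the secular equation equals $n^0(N)$.

\begin{lem}\label{lem:upper}
We have $n^0(N)\le\lceil n/2\rceil$.
\end{lem}

\begin{proof}
Let $h:=\lfloor n/2\rfloor$. By Lemma~\ref{lem:kernel}(iv), the minor of $N$ formed by the first $h$ rows and the last $h$ columns is not zero.
\end{proof}

\section{Persistent nullity for families of symmetric matrices}\label{sec:pers}

\subsection{Definition and basic properties}

By a {\sc family} we mean a continuous map $H:X\to\Sym(r)$, where $X$ is a product of compact intervals. Convergence of families is always understood to be uniform on $X$.

\begin{dfn}\label{def:pers}
A family $H$ has {\sc persistent nullity} $d$ if there is $\eta>0$ with the following property: for every family $H'$ with $\max_X\|H'-H\|<\eta$, there is $x\in X$ such that $n^0(H'(x))=d$.
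\end{dfn}

We shall use four properties of this notion.
\begin{enumerate}
\item[(P1)] {\sc Openness.} If $H$ has persistent nullity $d$, so does every family close enough to $H$.
\item[(P2)] {\sc Congruence.} If $H$ has persistent nullity $d$, so does $cP^\T HP$, for every constant $c\neq0$ and every continuous $P:X\to\mathrm{GL}(r,\R)$.
\item[(P3)] {\sc Schur complements.} Let $H=\left(\begin{smallmatrix}A&B\\B^\T&D\end{smallmatrix}\right)$ with $D$ invertible on $X$. If $A-BD^{-1}B^\T$ has persistent nullity $d$, so does $H$.
\item[(P4)] {\sc Degree mod $2$.} Let $H:X\to\Sym(d)$ with $\dim X=d(d+1)/2$. If $H\ne0$ on $\partial X$ and the Brouwer degree $\deg(H,X,0)$ is odd, then $H$ has persistent nullity $d$.
\end{enumerate}
The first two are immediate. The third holds because the Schur complement depends continuously on $H$ and has the same nullity. In the fourth, every nearby family has the same degree and therefore vanishes somewhere.

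The degree in (P4) is $\pm1$ if $X$ is a small cube centered at a non-degenerate zero of a smooth map $H$. It is also $\pm1$ if the entries $H_{ij}$, $i\le j$, can be matched with the pairs of opposite faces of $X$ so that each entry is positive on one face of its pair and negative on the other.

\subsection{A model family with large nullity}

The following family will describe the interaction of tight pairs of planets.

\begin{prop}\label{prop:model}
Let $d\ge2$ and $r:=d(d+1)/2$. There are points $y_1<\dots<y_r$ and continuous functions $t_1,\dots,t_r$ on a cube $X$ such that the family
\[
W_{ii}=t_i,\qquad W_{ij}=(y_i-y_j)^{-4}\quad(i\ne j)
\]
has persistent nullity $d$.
\end{prop}

The points will be arranged in $d$ small groups, each of which acts on the others as a multipole. We first describe a single group. Given nodes $\xi_0<\dots<\xi_q$ and a vector $\varphi\in\R^{q+1}$ with no zero entry, let $G(\varphi)$ be the unique symmetric matrix such that
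\[
G(\varphi)_{ij}=(\xi_i-\xi_j)^{-4}\quad(i\ne j),\qquad G(\varphi)\varphi=0.
\]
It is unchanged when $\varphi$ is multiplied by a non-zero scalar. A subscript $*$ will mean that the row and the column of index $0$ are deleted. Finally, let
\[
\varphi^0_j:=\prod_{i\ne j}(\xi_j-\xi_i)^{-1},
\]
so that $\sum_j\varphi_j^0f(\xi_j)$ is the divided difference of order $q$ of a function $f$.

\begin{lem}\label{lem:nodes}
For every $q\ge1$ there are nodes for which $G(\varphi^0)_*$ is invertible.
\end{lem}

\begin{proof}
The matrix $\Gamma:=\diag(\varphi^0)\,G(\varphi^0)\diag(\varphi^0)$ has off-diagonal entries $\varphi^0_i\varphi^0_j(\xi_i-\xi_j)^{-4}$, and its rows sum to zero. It suffices to make $\Gamma_*$ invertible, and for $q=1$ any nodes will do.

Suppose that $\xi_0,\dots,\xi_{q-1}$ have been found, with associated objects $\varphi'$ and $\Gamma'$. Put $\xi_q=R$ and let $R\to+\infty$. Then $\varphi^0_j=\varphi'_j/(\xi_j-R)$ for $j<q$, and $\varphi_q^0\sim R^{-q}$. Hence
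\[
R^2\Gamma_{ij}\to\Gamma'_{ij},\qquad R^2\Gamma_{jq}=O(R^{-q-3})\qquad(i,j<q),
\]
while
\[
R^2\Gamma_{qq}=-R^2\varphi_q^0\sum_{j<q}\varphi_j'\,(\xi_j-R)^{-5}.
\]
The last sum is a divided difference of order $q-1$ of $(\,\cdot-R)^{-5}$. By the mean value theorem for divided differences, it has exact order $R^{-q-4}$. So $R^2\Gamma_{qq}$ has exact order $R^{-2q-2}$, and the Schur complement of this entry in $R^2\Gamma_*$ equals $\Gamma'_*+o(1)+O(R^{-4})$. This is invertible for large $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
\emph{Step 1: a family of size $d$.} Given centers $\eta_1<\dots<\eta_d$, consider the functionals
\[
\Phi_\alpha f:=\sum_{h=0}^{\alpha-1}s_{\alpha,h}\,f^{(h)}(\eta_\alpha),\qquad s_{\alpha,\alpha-1}:=1,\qquad\alpha=1,\dots,d.
\]
The remaining coefficients form a vector $s\in\R^{d(d-1)/2}$. Set $R_\beta(y):=\Phi_\beta\big[(y-\cdot\,)^{-4}\big]$. For $\tau\in\R^d$ define $F(s,\tau)\in\Sym(d)$ by
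\[
F_{\alpha\alpha}:=\tau_\alpha,\qquad F_{\alpha\beta}:=\Phi_\alpha R_\beta\quad(\alpha\ne\beta).
\]

We choose the centers and a point $s^*$ inductively, starting from $\eta_1=0$. Suppose that $\Phi_1,\dots,\Phi_{\alpha-1}$ are fixed. The rational function $R_\beta$ has a pole at $\eta_\beta$ and no other pole. Hence $R_1,\dots,R_{\alpha-1}$ are linearly independent, and their Wronskian is not identically zero. Choose $\eta_\alpha>\eta_{\alpha-1}$ where it does not vanish. The equations $\Phi_\alpha R_\beta=0$, $\beta<\alpha$, form a linear system for $s_{\alpha,0},\dots,s_{\alpha,\alpha-2}$ whose determinant is this Wronskian, and we take its solution.

Then $F(s^*,0)=0$. The differential of $F$ at this point is block triangular, and its diagonal blocks are the Wronskian matrices and an identity matrix. By (P4), $F$ has persistent nullity $d$ on a small cube $X$ centered at $(s^*,0)$.

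\smallskip
\emph{Step 2: replacing each functional by a group of points.} Fix $\alpha$ and put $q:=\alpha-1$. Take nodes $\xi_0,\dots,\xi_q$ from Lemma~\ref{lem:nodes}, or the single node $0$ if $q=0$. The $\alpha$-th group consists of the points $\eta_\alpha+\eps\xi_j$. For small $\eps>0$, the $d$ groups give $r$ distinct points.

Define $\varphi=\varphi^\alpha(\eps,s)\in\R^{q+1}$ by the Vandermonde system
\[
\frac1{h!}\sum_j\varphi_j\,\xi_j^h=\eps^{q-h}s_{\alpha,h},\qquad h=0,\dots,q.
\]
As $\eps\to0$ we have $\varphi\to q!\,\varphi^0$, so no entry of $\varphi$ vanishes for small $\eps$. By Taylor's formula, for smooth $f$,
\begin{equation}\label{eq:taylor}
\eps^{-q}\sum_j\varphi_j\,f(\eta_\alpha+\eps\xi_j)=\Phi_\alpha f+O(\eps).
\end{equation}
Choose the diagonal entries of $W$ so that its diagonal block on the $\alpha$-th group is
\[
\eps^{-4}G(\varphi)+\eps^{2q}\,\tau_\alpha|\varphi|^{-2}I.
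\]
Let $v_\alpha\in\R^r$ be the vector $\eps^{-q}\varphi$, extended by zero outside this group.

\smallskip
\emph{Step 3: reduction.} Complete $v_1,\dots,v_d$ to a basis of $\R^r$ by adding the coordinate vectors of index $j\ge1$ in each group. Write the quadratic form $W$ in this basis as $\left(\begin{smallmatrix}A&B\\B^\T&D\end{smallmatrix}\right)$.

We have $A_{\alpha\alpha}=\tau_\alpha$. Applying \eqref{eq:taylor} in each variable gives $A_{\alpha\beta}=F_{\alpha\beta}+O(\eps)$ for $\alpha\neq\beta$. The vector $Wv_\alpha$ is bounded: on its own group because $G(\varphi)\varphi=0$, and on the other groups by \eqref{eq:taylor}. Thus $B=O(1)$. Finally, $\eps^4D$ converges to the direct sum of the invertible matrices $G(\varphi^0)_*$, so $D^{-1}=O(\eps^4)$.

It follows that $A-BD^{-1}B^\T\to F$. By (P1)--(P3), $W$ has persistent nullity $d$ for every small $\eps$.
\end{proof}

\section{Excluding multiple roots through the parity of the Morse index}\label{sec:simple}

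Fix $\lambda\in\R$ and let $N$ and $\nu_i$ be as in \eqref{eq:N}. Let $K$ be the symmetric matrix with diagonal entries $\nu_i$ and off-diagonal entries $k_{ij}$. The positivity of the masses enters only through the next lemma.

\begin{lem}\label{lem:positive}
There is no $z\in\R^n$ with $\sum_iz_i=0$ such that $Kz$ is non-zero and has non-negative entries.
\end{lem}

\begin{proof}
By \eqref{eq:N} we have $\sum_iK_{ij}\Lambda_i=\lambda$ for every $j$. Therefore $\sum_i\Lambda_i(Kz)_i=\lambda\sum_jz_j=0$.
\end{proof}

We draw two consequences. For $n\ge3$, consider the following $2\times2$ minors of $N$:
\begin{align*}
u_1&:=\nu_1l_{2n}-l_{12}l_{1n},&u_n&:=\nu_nl_{1,n-1}-l_{n-1,n}l_{1n},\\
u_2&:=\nu_2l_{1n}-l_{12}l_{2n},&u_{n-1}'&:=\nu_{n-1}l_{1n}-l_{n-1,n}l_{1,n-1}.
\end{align*}

\begin{lem}\label{lem:minors}
Neither $u_1\le0\le u_2$ nor $u_n\le0\le u'_{n-1}$ can hold.
\end{lem}

\begin{proof}
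Suppose that $u_1\le0\le u_2$. By Lemma~\ref{lem:kernel}(i)--(iii),
\[
\nu_1\le l_{12}\frac{l_{1n}}{l_{2n}}<k_{12}<\frac{l_{12}l_{2n}}{l_{1n}}\le\nu_2.
\]
For $z=(-1,1,0,\dots,0)$, the entries of $Kz$ are $k_{12}-\nu_1$, $\nu_2-k_{12}$, and $k_{2j}-k_{1j}$ for $j\ge3$. They are all positive, contradicting Lemma~\ref{lem:positive}. In the second case we obtain $\nu_n<k_{n-1,n}<\nu_{n-1}$ in the same way, and we use $z=(0,\dots,0,1,-1)$.
\end{proof}

\begin{lem}\label{lem:pattern}
For $n=4$, the kernel of $N$ contains no vector $(-x_1,x_2,x_3,0)$ with $x_1,x_2,x_3>0$.
\end{lem}

\begin{proof}
Suppose that it does, and normalize so that $x_2+x_3=1$. The four rows of $N$ give
\begin{align*}
x_1\nu_1&=x_2l_{12}+x_3l_{13},&x_1l_{12}&=x_2\nu_2+x_3l_{23},\\
x_1l_{13}&=x_2l_{23}+x_3\nu_3,&x_1l_{14}&=x_2l_{24}+x_3l_{34}.
\end{align*}
The last equation implies $x_1\ge l_{24}/l_{14}>1$. Together with Lemma~\ref{lem:kernel}(iii), it also implies
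\[
x_1l_{12}>k_{12},\qquad x_1l_{13}=x_2\frac{l_{13}l_{24}}{l_{14}}+x_3\frac{l_{13}l_{34}}{l_{14}}>x_2l_{13}+x_3k_{13}.
\]
Let $z:=(-1,x_2,x_3,0)$, whose entries sum to zero. Using Lemma~\ref{lem:kernel}(i) and (ii), we find
\begin{align*}
(Kz)_1&=x_2k_{12}+x_3k_{13}-(x_2l_{12}+x_3l_{13})/x_1>0,\\
(Kz)_2&=x_1l_{12}-k_{12}+x_3(k_{23}-l_{23})>0,\\
(Kz)_3&=x_1l_{13}-k_{13}+x_2(k_{23}-l_{23})>x_2\big[(k_{23}-l_{23})-(k_{13}-l_{13})\big]\ge0,\\
(Kz)_4&=x_2k_{24}+x_3k_{34}-k_{14}>0.
\end{align*}
This contradicts Lemma~\ref{lem:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Assume that $n^0(N)\ge2$. For $n=2$ this contradicts Lemma~\ref{lem:upper}. For $n=3$ the rank of $N$ is at most one, so $u_1=u_2=0$, which contradicts Lemma~\ref{lem:minors}.

Let $n=4$. By Lemma~\ref{lem:upper} the rank of $N$ is exactly two. We can therefore write $N_{ij}=P_i^\T EP_j$, with $P_1,\dots,P_4\in\R^2$ and $E=\diag(\pm1,\pm1)$. Put
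\[
w_{ij}:=\det(P_i,P_j),\qquad\sigma:=\det E=(-1)^{n^-(N)}.
\]
Every $2\times2$ minor of $N$ factors as $N_{ih}N_{jm}-N_{im}N_{jh}=\sigma\,w_{ij}w_{hm}$. In particular,
\begin{equation}\label{eq:u}
u_1=\sigma w_{12}w_{14},\qquad u_2=-\sigma w_{12}w_{24},\qquad u_4=\sigma w_{34}w_{14},\qquad u_3'=-\sigma w_{34}w_{13}.
\end{equation}
By Lemma~\ref{lem:kernel}(iv) and (i), respectively,
\begin{equation}\label{eq:signs}
\sigma w_{12}w_{34}=l_{13}l_{24}-l_{14}l_{23}<0,\qquad\sigma w_{14}w_{23}=l_{12}l_{34}-l_{13}l_{24}>0.
\end{equation}
Changing the sign of the first coordinate of all the $P_i$ if necessary, we may assume that $w_{14}>0$.

Any three vectors in the plane satisfy $w_{jm}P_i-w_{im}P_j+w_{ij}P_m=0$. The coefficients of such a relation form a vector in the kernel of $N$. For the triples $(1,2,3)$, $(2,3,4)$ and $(1,2,4)$, the row of $N$ with the missing index gives
\begin{align}
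w_{13}l_{24}&=w_{23}l_{14}+w_{12}l_{34},\label{eq:a}\\
w_{24}l_{13}&=w_{34}l_{12}+w_{23}l_{14},\label{eq:b}\\
w_{14}l_{23}&=w_{24}l_{13}+w_{12}l_{34}.\label{eq:c}
\end{align}

\emph{The Morse index is even.} Then $\sigma=1$, and \eqref{eq:signs} gives $w_{23}>0$ and $w_{12}w_{34}<0$. If $w_{12}<0<w_{34}$, then $w_{24}>0$ by \eqref{eq:b}, so $u_1<0<u_2$ by \eqref{eq:u}. If $w_{34}<0<w_{12}$, then $w_{13}>0$ by \eqref{eq:a}, so $u_4<0<u_3'$. Both alternatives contradict Lemma~\ref{lem:minors}.

\emph{The Morse index is odd.} Then $\sigma=-1$, and \eqref{eq:signs} gives $w_{23}<0$ and $w_{12}w_{34}>0$. If $w_{12}$ and $w_{34}$ were negative, then \eqref{eq:b} would give $w_{24}<0$, and \eqref{eq:c} would give $w_{14}<0$. Hence both are positive, and $u_4<0$ by \eqref{eq:u}. Lemma~\ref{lem:minors} now forces $u_3'<0$, that is, $w_{13}<0$. The kernel vector $(w_{23},-w_{13},w_{12},0)$ then has the signs excluded by Lemma~\ref{lem:pattern}.
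\end{proof}

\section{Existence of multiple roots}\label{sec:multiple}

\subsection{Tightly packed systems}

Fix the masses and endow $\R^n$ with the scalar product $\langle z,w\rangle:=\sum_im_iz_iw_i$. For $u_1<\dots<u_n$, consider the symmetric bilinear form
\[
Q_u(z,w):=\sum_{i<j}\frac{m_im_j\,(z_i-z_j)(w_i-w_j)}{(u_i-u_j)^2}.
\]
Its eigenvalues are taken with respect to $\langle\cdot,\cdot\rangle$, and we identify it with its matrix in the normalized coordinate basis. We use the same notation for any subset of the planets. If $a_i=1+\eps u_i$, then Lemma~\ref{lem:kernel}(v) gives
\begin{equation}\label{eq:packed}
2\pi\eps^2\,\widehat S\longrightarrow Q_u\qquad\text{as }\eps\to0,
\end{equation}
locally uniformly in $u$. It is therefore enough to find persistent degeneracies of $Q_u$.

Divide the first planets into consecutive blocks $I_1,\dots,I_r$, each containing at least two planets. Some outer planets may be left over. Suppose that for each block we are given the following data, all depending continuously on $x\in X$:
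\begin{itemize}
\item an increasing tuple $\xi^\alpha=(\xi_i)_{i\in I_\alpha}$;
\item a simple eigenvalue $\mu_\alpha>0$ of $Q_{\xi^\alpha}$, with a unit eigenvector $z^\alpha$;
\item a real number $t_\alpha$.
\end{itemize}
We extend $z^\alpha$ by zero to $\R^n$, and define the {\sc dipole moment} of the block as
\[
g_\alpha:=\sqrt{\mu_\alpha}\sum_{i\in I_\alpha}m_iz_i^\alpha\xi_i.
\]

\begin{lem}\label{lem:cluster}
Let $y_1<\dots<y_r$, and assume that the family
\begin{equation}\label{eq:W}
W_{\alpha\alpha}=t_\alpha,\qquad W_{\alpha\beta}=\frac{6\,g_\alpha g_\beta}{(y_\alpha-y_\beta)^4}\quad(\alpha\ne\beta)
\end{equation}
has persistent nullity $d$. Then there are axes $a_1<\dots<a_n$ for which $S$ has an eigenvalue of multiplicity exactly $d$.
\end{lem}

\begin{proof}
Put $u_i:=y_\alpha+\delta_\alpha\xi_i$ for $i\in I_\alpha$, with small $\delta_\alpha>0$. Place the left-over planets at fixed increasing positions beyond $y_r$, and regard each of them as a block by itself. Then
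\[
Q_u=\sum_{\alpha=1}^r\delta_\alpha^{-2}Q_{\xi^\alpha}+V_\delta,
\]
where $V_\delta$ collects the pairs of planets lying in different blocks. The form $V_\delta$ is smooth in $\delta$ near $\delta=0$, with bounds uniform in $x$.

Let $T$ be a large constant. Set $f_\alpha(\delta):=V_\delta(z^\alpha,z^\alpha)$ and $\delta^0_\alpha:=(\mu_\alpha/T)^{1/2}$, and define $\delta_\alpha$ by
\[
\mu_\alpha\delta_\alpha^{-2}=T-f_\alpha(\delta^0)+t_\alpha/T.
\]
Then $\delta-\delta^0=O(T^{-3/2})$, and $u$ is an increasing tuple depending continuously on $x$.

Let $Z$ be the span of $z^1,\dots,z^r$. Since $X$ is contractible, these vectors can be completed to an orthonormal basis of $\R^n$ depending continuously on $x$. In this basis write
\[
Q_u-TI=\begin{pmatrix}A&B\\B^\T&D\end{pmatrix},
\]
according to the splitting $Z\oplus Z^\perp$. We estimate the three blocks as $T\to\infty$. We use that $\sum_im_iz_i^\alpha=0$, which holds because the constant vectors lie in the kernel of $Q_{\xi^\alpha}$.

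\emph{The block $A$.} By the choice of $\delta$,
\[
A_{\alpha\alpha}=t_\alpha/T+f_\alpha(\delta)-f_\alpha(\delta^0)=t_\alpha/T+O(T^{-3/2}).
\]
For $\alpha\ne\beta$ we have
\[
A_{\alpha\beta}=-\sum_{i\in I_\alpha,\ j\in I_\beta}\frac{m_iz_i^\alpha\;m_jz_j^\beta}{(y_\alpha-y_\beta+\delta_\alpha\xi_i-\delta_\beta\xi_j)^2}=\frac{6\,g_\alpha g_\beta}{T\,(y_\alpha-y_\beta)^4}+O(T^{-3/2}).
\]
Indeed, in the Taylor expansion with respect to $\delta$, every term not involving both $\xi_i$ and $\xi_j$ sums to zero.

\emph{The block $B$.} Let $w\in Z^\perp$. As $z^\alpha$ is an eigenvector of $Q_{\xi^\alpha}$, we have $Q_u(z^\alpha,w)=V_\delta(z^\alpha,w)$. At $\delta=0$ all planets of $I_\alpha$ sit at $y_\alpha$, so
\[
V_0(z^\alpha,w)=\sum_{j\notin I_\alpha}\frac{m_j}{(y_\alpha-u_j)^2}\sum_{i\in I_\alpha}m_iz_i^\alpha(w_i-w_j)=0.
\]
Hence $B=O(T^{-1/2})$.

\emph{The block $D$.} The form $T^{-1}Q_u-I$ converges to the direct sum of the forms $\mu_\alpha^{-1}Q_{\xi^\alpha}-I$ and of $-I$ on the left-over planets. Each $\mu_\alpha$ is simple, so the kernel of this limit is $Z$. Hence $D$ is invertible and $D^{-1}=O(T^{-1})$.

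Altogether, $T(A-BD^{-1}B^\T)=W+O(T^{-1/2})$. By (P1)--(P3), we can fix $T$ so large that $Q_u-TI$ has persistent nullity $d$. Now let $a_i=1+\eps u_i$. By \eqref{eq:packed}, for small $\eps>0$ the matrix $2\pi\eps^2\widehat S-TI$ has nullity $d$ at some point of $X$.
\end{proof}

For a block of two planets with masses $m,m'$, we take $\xi=(0,1)$. Then $\mu=m+m'$, and $g=\sqrt{mm'}$ for a suitable sign of the eigenvector. In particular $g\ne0$. For three planets, on the contrary, the dipole moment changes sign.

\begin{lem}\label{lem:triple}
Consider three planets with arbitrary masses, and let $\xi=(0,\theta,1)$ with $0<\theta<1$. The largest eigenvalue $\mu(\theta)$ of $Q_\xi$ is simple. It has a continuous unit eigenvector whose dipole moment $g(\theta)$ is positive for $\theta$ near $0$ and negative for $\theta$ near $1$.
\end{lem}

\begin{proof}
If the two positive eigenvalues were equal, $Q_\xi(z,z)$ would be a multiple of $\sum_{i<j}m_im_j(z_i-z_j)^2$. The three distances $|\xi_i-\xi_j|$ would then be equal, which is impossible on a line. So $\mu(\theta)$ is simple. Let $z$ be a unit eigenvector for it.

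We claim that $z_2\ne0$. Otherwise $z$ is proportional to $(m_3,0,-m_1)$. The second row of the eigenvalue equation gives $\theta=1/2$, and the first row gives $\mu=m_1+4m_2+m_3$. Computing the trace, we find that the other positive eigenvalue is $4(m_1+m_2+m_3)>\mu$, a contradiction.

Normalizing by $z_2>0$ makes $z$ continuous in $\theta$. Moreover,
\[
\sqrt\mu\,g=\mu\langle z,\xi\rangle=Q_\xi(z,\xi)=m_1m_2\frac{z_2-z_1}{\theta}+m_2m_3\frac{z_3-z_2}{1-\theta}+m_1m_3(z_3-z_1).
\]
As $\theta\to0$, the form $\theta^2Q_\xi(w,w)$ tends to $m_1m_2(w_1-w_2)^2$. Hence $z$ tends to a positive multiple of $(-m_2,m_1,0)$, and the right-hand side tends to $+\infty$. Likewise, as $\theta\to1$, the vector $z$ tends to a positive multiple of $(0,m_3,-m_2)$, and the right-hand side tends to $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiple}]
1. Take $I_1=\{1,2,3\}$ with the data of Lemma~\ref{lem:triple}, take $I_2=\{4,5\}$, and let $y_1=0$, $y_2=1$. The family \eqref{eq:W} becomes
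\[
W(t_1,t_2,\theta)=\begin{pmatrix}t_1&6\sqrt{m_4m_5}\,g(\theta)\\6\sqrt{m_4m_5}\,g(\theta)&t_2\end{pmatrix},
\]
which we consider on $X=[-1,1]^2\times[\theta_0,1-\theta_0]$. For small $\theta_0>0$, each of its three independent entries has opposite signs on the corresponding pair of faces. By (P4), $W$ has persistent nullity $2$, and Lemma~\ref{lem:cluster} applies.

2. Group the first $d(d+1)$ planets into $r=d(d+1)/2$ pairs. The dipole moments $g_\alpha$ are non-zero constants. Take the points $y_\alpha$ from Proposition~\ref{prop:model}, and take as diagonal entries the functions found there, multiplied by $6g_\alpha^2$. Then \eqref{eq:W} is congruent to the model family, through the matrix $\sqrt6\,\diag(g_\alpha)$. We conclude by (P2) and Lemma~\ref{lem:cluster}.
\end{proof}

Corollary~\ref{cor:bounds} follows from Theorems~\ref{thm:simple} and~\ref{thm:multiple} and from Lemma~\ref{lem:upper}.

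\begin{rem}\label{rem:optimal}
The matrices of nullity at least $d$ form a finite union of submanifolds of $\Sym(n)$ of codimension at least $d(d+1)/2$. On the other hand, $\widehat S-\lambda I$ depends smoothly on $2n+1$ parameters. If $d(d+1)/2>2n+1$, it follows that for almost every constant $E\in\Sym(n)$ none of the matrices $\widehat S+E$ has an eigenvalue of multiplicity $d$. Persistent multiplicities are therefore $O(\sqrt n)$, and Theorem~\ref{thm:multiple} attains this order.
\end{rem}

\subsection{Widely spaced systems}

We now let three light planets precess at the same rate in the field of two heavy ones. We prescribe the numbers $\Lambda_i$, which is equivalent to prescribing the masses.

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
\emph{Step 1: the positions.} By Lemma~\ref{lem:kernel}, the function $k(\cdot,1)$ increases from $0$ to $\infty$ on $(0,1)$ and decreases from $\infty$ to $0$ on $(1,\infty)$, with non-vanishing derivative. Fix $\lambda>0$ so small that the two solutions of $k(\xi,1)=\lambda$ satisfy $\xi_1<1/C$ and $\xi_2>C$.

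Place two heavy planets at $1$ and at a large distance $b$, with values of $\Lambda_i$ equal to $1$ and $b^2$ respectively. By homogeneity, the precession rate which they induce at $a$ is
\[
\psi(a):=k(a,1)+b^2k(a,b)=k(a,1)+k(a/b,1).
\]
As $b\to\infty$, both $\psi(a)$ and $\psi(ba)$ converge to $k(a,1)$ in $C^1_{\rm loc}$ on $(0,\infty)\setminus\{1\}$. Hence, for large $b$, there are points $x_1,x_2,x_3$ such that
\[
\psi(x_i)=\lambda,\qquad\psi'(x_i)\ne0,\qquad x_1\to\xi_1,\quad x_2\to\xi_2,\quad x_3/b\to\xi_2.
\]
All consecutive ratios in $x_1<1<x_2<b<x_3$ then exceed $C$.

\smallskip
\emph{Step 2: the effective couplings.} The matrix \eqref{eq:N} of the two heavy planets alone is
\[
N_0=\begin{pmatrix}\lambda-b^2k(1,b)&l(1,b)\\l(1,b)&b^{-2}\big(\lambda-k(1,b)\big)\end{pmatrix}.
\]
By Lemma~\ref{lem:kernel}(v), its diagonal entries are asymptotic to $\lambda$ and $\lambda b^{-2}$, and $l(1,b)\sim\beta_0b^{-\kappa}$ with $\kappa\ge7/2$. So $N_0$ is invertible for large $b$. Put $v_i:=\big(l(x_i,1),l(x_i,b)\big)^\T$ and
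\[
J_{ij}:=l(x_i,x_j)-v_i^\T N_0^{-1}v_j\qquad(i\ne j).
\]
Let $\omega_i:=l(\xi_i,1)/\lambda$ for $i=1,2$. We insert $l(a,a')\sim\beta_0a^{\kappa-2}a'^{-\kappa}$ for $a/a'\to0$, as well as $l(x_3,b)\sim b^{-2}l(\xi_2,1)$. This gives, as $b\to\infty$,
\[
J_{12}\to l(\xi_1,\xi_2)-\frac{l(\xi_1,1)\,l(1,\xi_2)}{\lambda},\qquad
b^\kappa J_{i3}\to\beta_0\big(\xi_i^{\kappa-2}-\omega_i\big)\big(\xi_2^{-\kappa}-\omega_2\big)\quad(i=1,2).
\]
The first limit is negative by Lemma~\ref{lem:kernel}(iii), because $\lambda=k(\xi_1,1)$. The other two are non-zero, since Lemma~\ref{lem:kernel}(ii) yields
\[
\xi_1^{\kappa-2}<\xi_1\le\omega_1,\qquad\xi_2^{-\kappa}<\xi_2^{-1}\le\omega_2\le1<\xi_2^{\kappa-2}.
\]
We fix $b$ so large that $J_{12}$, $J_{13}$ and $J_{23}$ are all non-zero.

Let $J(t)\in\Sym(3)$ have these off-diagonal entries and diagonal $t=(t_1,t_2,t_3)$. The Schur complement of $t_3$ has entries
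\[
t_1-J_{13}^2/t_3,\qquad t_2-J_{23}^2/t_3,\qquad J_{12}-J_{13}J_{23}/t_3.
\]
As a function of $t$, it has a non-degenerate zero with $t_3=J_{13}J_{23}/J_{12}\ne0$. By (P4) and (P3), $J$ has persistent nullity $2$ on a small cube $X$ centered at that zero.

\smallskip
\emph{Step 3: the light planets.} Add three planets at $x_i+\eps\tau_i$, $i=1,2,3$. Add $n-5$ further planets at fixed positions beyond $x_3$, with consecutive ratios larger than $C$. Give all these planets $\Lambda_i=\eps$, and consider the matrix $N(\lambda)$ of the whole system as $\eps\to0$.

The block of the heavy planets tends to $N_0$, and all off-diagonal entries converge. Since $\psi<\lambda$ beyond $x_3$, the diagonal entries of the $n-5$ outer planets tend to $+\infty$. The diagonal entry of the planet at $x_i+\eps\tau_i$ tends to $-\psi'(x_i)\tau_i$ plus a constant.

Hence the Schur complement of $N(\lambda)$ on the three planets near $x_1,x_2,x_3$ converges, locally uniformly in $\tau$, to $J(t)$. Here each $t_i$ is an invertible affine function of $\tau_i$, so we may use $t\in X$ as the parameter. For small $\eps$ there is then a value of $t$ with $n^0(N(\lambda))=2$, and the consecutive ratios of the axes still exceed $C$.
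\end{proof}

\appendix
\section{Inequalities for the Laplace coefficients}\label{app}

We prove Lemma~\ref{lem:kernel}. Write $\Delta:=1-2\varrho\cos\theta+\varrho^2=|1-\varrho e^{\sqrt{-1}\theta}|^2$. The binomial series gives the classical expansion
\begin{equation}\label{eq:series}
\Lap_s^{(j)}(\varrho)=2\sum_{r\ge0}\frac{(s)_r}{r!}\,\frac{(s)_{r+j}}{(r+j)!}\,\varrho^{2r+j},
\end{equation}
where $(s)_r=s(s+1)\cdots(s+r-1)$. The sequence $\gamma_r:=(3/2)_r/r!$ is increasing, and $\gamma_r\sim2\sqrt{r/\pi}$.

\medskip\noindent\emph{Proof of (v).} The series for $l$ follows from \eqref{eq:series}, with $\beta_r=\gamma_r\gamma_{r+p}/2$. It also shows that $l$ is positive, smooth and homogeneous of degree $-2$. Since $2\gamma_r\gamma_{r+p}\sim8r/\pi$, we have
\[
\Lap^{(p)}_{3/2}(\varrho)\sim\frac{2}{\pi(1-\varrho)^2}\qquad\text{as }\varrho\to1,
\]
which gives the limit in (v).

\medskip\noindent\emph{Proof of (i) and (ii).} The signs of the derivatives of $l$ can be read off the series. The remaining claims are trivial for $p=1$, so let $p=2$. The inequality $\gamma_{r+2}\ge\gamma_{r+1}$ gives $l\ge(a/b)k$.

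To study $k-l$ we use one of the classical recurrences, whose proof we recall. Since $\Delta+4\varrho\cos^2(\theta/2)=(1+\varrho)^2$, we have
\[
\frac d{d\theta}\Big[\cos\frac\theta2\;\Delta^{-1/2}\Big]=-\frac{(1+\varrho)^2}2\,\sin\frac\theta2\;\Delta^{-3/2}.
\]
Multiply by $\sin(3\theta/2)$ and integrate by parts over $[0,2\pi]$. Using $2\sin\frac{3\theta}2\sin\frac\theta2=\cos\theta-\cos2\theta$ and $2\cos\frac{3\theta}2\cos\frac\theta2=\cos\theta+\cos2\theta$, we obtain
\[
\Lap^{(1)}_{3/2}(\varrho)-\Lap^{(2)}_{3/2}(\varrho)=\frac{3\varrho}{(1+\varrho)^2}\cdot\frac{\Lap^{(1)}_{1/2}(\varrho)+\Lap^{(2)}_{1/2}(\varrho)}{\varrho}.
\]
Both factors are positive and increasing on $(0,1)$, the second one by \eqref{eq:series}. Hence $k-l$ is positive and increasing in $a$.

\medskip\noindent\emph{Proof of (iii).} In the series for $l$, all exponents of $a$ are at least $3/2$ and all exponents of $b$ are at most $-7/2$. Combining this with (ii), we get
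\[
\frac{l(b,c)}{l(a,c)}>\frac ba\ge\frac{k(a,b)}{l(a,b)},\qquad\frac{l(a,b)}{l(a,c)}>\frac cb\ge\frac{k(b,c)}{l(b,c)}.
\]

\medskip\noindent\emph{Proof of (iv).} This is the usual argument of total positivity \cite{GK02}. By the Cauchy--Binet formula,
\[
\det\big(l(x_i,y_j)\big)=\sum_{r_1<\dots<r_h}\beta_{r_1}\cdots\beta_{r_h}\,\det\big(x_i^{\kappa-2+2r_m}\big)_{i,m}\,\det\big(y_j^{-\kappa-2r_m}\big)_{j,m}.
\]
A generalized Vandermonde determinant with increasing positive nodes and increasing exponents is positive. So in each term the first determinant is positive, and the second one has sign $(-1)^{h(h-1)/2}$. \qed

\end{document}
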